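# The optimal control function in the coarse Hurewicz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodskiy, Dydak, Levin and Mitra proved the Hurewicz inequality dim X ≤ dim f + dim Y for asymptotic and Assouad–Nagata dimension. When dim f = m and dim Y = n, their control function for X composes that of f with itself n+1 times. We determine exactly how many compositions are needed, for all m, n and every number of colours. The answer is at most 1+(m+1)ln(n+1). For m = 1 and n+2 colours it is ⌈log₂(n+2)⌉. This determines the worst-case Nagata constant of X up to a factor depending only on the dimensions. Our theorem uses the base at a single scale, independent of n. It therefore also gives Hurewicz inequalities for dimension at a fixed scale, for linearly controlled asymptotic dimension and for transfinite asymptotic dimension. The proof also gives a refinement for fibres of varying dimension.

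## 1. Introduction

### 1.1. Definitions

Subsets carry the restricted metric, and $\mathbb Z^n$ carries the sup metric. We write $F^{\circ t}$ for the $t$-fold iterate of $F$.

An *$r$-chain* is a finite sequence of points in which consecutive points are at distance at most $r$. The *$r$-components* of a set are the classes of points joined by $r$-chains in that set. A *$(k,r,\Delta)$-colouring* of a metric space is a colouring with at most $k$ colours in which every monochromatic $r$-chain has diameter at most $\Delta$.

A function $D$ is an *$n$-dimensional control function* for a space $W$ if $W$ has an $(n+1,r,D(r))$-colouring for every $r>0$. The existence of such a $D$ means $\operatorname{asdim}W\le n$. Restricting $D$ gives three variants:

- $\dim_{AN}W\le n$ if one can take $D(r)=cr$;
- $\operatorname{asdim}_{AN}W\le n$ if one can take $D(r)=cr+b$;
- $\text{l-asdim}\,W\le n$ if one can take $D(r)=cr$ on an unbounded set of $r$.

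The number $r\text{-dim}\,W$ is the least $n$ such that $W$ has an $(n+1,r,\Delta)$-colouring for some finite $\Delta$.

A map $f:X\to Y$ has *modulus* $\omega$ if $d(x,x')\le s$ implies $d(f(x),f(x'))\le\omega(s)$. A function $D_f$ is an *$m$-dimensional control function* for $f$ if, for all $\rho,R>0$, every $E\subset X$ with $\operatorname{diam}f(E)\le R$ has an $(m+1,\rho,D_f(\rho,R))$-colouring.

As in [BDLM], $\operatorname{asdim}f$ is the supremum of $\operatorname{asdim}A$ over all $A\subset X$ with $\operatorname{asdim}f(A)=0$. If $\operatorname{asdim}f\le m$, then $f$ has an $m$-dimensional control function [BDLM, Proposition 4.5]. The numbers $\dim_{AN}f$ and $\operatorname{asdim}_{AN}f$ are defined by requiring $D_f$ to be linear and affine, respectively.

### 1.2. Previous results

Extending a theorem of Bell and Dranishnikov [BD], Brodskiy, Dydak, Levin and Mitra [BDLM] proved that
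$$\operatorname{asdim}X\le\operatorname{asdim}f+\operatorname{asdim}Y$$
for every map with a modulus. They proved the same inequality for $\dim_{AN}$ when $f$ is Lipschitz, and for $\operatorname{asdim}_{AN}$ when $f$ has an affine modulus.

All three inequalities come from their Theorem 4.9, which constructs an $(m+n)$-dimensional control function for $X$. The construction uses the control function of $Y$ at $n+2$ successively larger scales. It composes $D_f$ with itself $n+1$ times, enlarging the scale by a factor of at least $3^n$ each time. For $D_f=a\max(\rho,R)$, the resulting constant is at least $3^{n(n+1)}a^{n+1}$.

The theorem has since been adapted to other classes of control functions [H], to dynamic asymptotic dimension [P] and to approximate groups [HT]. Its case $n=1$ is the layering theorem used in [B+]. I know of no improvement on the $n+1$ compositions.

At the other extreme, one application of $D_f$ suffices if $(m+1)(n+1)$ colours are allowed. This is the coarse form of Gromov's inequality for Urysohn width [Gr, Corollary H$_1'$]. Balitskiy and Berdnikov [BB] showed that Gromov's inequality is sharp.

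### 1.3. New results

Fix integers $m,n\ge0$ and a number of colours $K\ge m+n+1$. Define
$$\varphi(k)=k-\Big\lfloor\frac{k}{m+1}\Big\rfloor,\qquad 
\tau=\tau(m,n,K)=\min\{t\ge1:\ K-\varphi^{\circ t}(K)\ge n+1\}.$$
Thus $\tau=1$ exactly when $K\ge(m+1)(n+1)$. Lemma 3 shows that always
$$\tau\le 1+(m+1)\ln(n+1).$$
In the Hurewicz case $K=m+n+1$, it also shows that $\tau\le n+1$, with strict inequality exactly when $n>m$. For example, $m=1$ and $n=1000$ give $\tau=10$.

**Theorem A (upper bound).** *Let $f:X\to Y$ have modulus $\omega$, and let $r,R>0$. Suppose that*

1. *$Y$ has an $\big(n+1,\ \omega((2m+1)r),\ R\big)$-colouring;*
2. *$D$ is an $m$-dimensional control function for every $E\subset X$ with $\operatorname{diam}f(E)\le R$.*

*Then $X$ has a $(K,r,\Psi^{\circ\tau}(r))$-colouring, where $\Psi(\rho)=D(\rho)+2\rho$.*

Take $K=m+n+1$, $R=D_Y(\omega((2m+1)r))$ and $D=D_f(\cdot,R)$, where $D_Y$ is a control function for $Y$. The bound is finite, linear or affine in $r$ whenever the data are. So Theorem A contains all three inequalities of [BDLM].

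The number $\tau$ is optimal for every $m$, $n$ and $K$. Put $C=(m+1)(2K+3)^2$.

**Theorem B (lower bound).** *Let $D$ be any nondecreasing function with $D(\rho)\ge C\rho$ for all $\rho>0$. There are a subset $X$ of some $\mathbb Z^M$ and a 1-Lipschitz map $f:X\to\mathbb Z^n$ such that*

1. *$D(\max(\rho,R))$ is an $m$-dimensional control function for $f$;*
2. *for every integer $r\ge1$, every colouring of $X$ with $K$ colours has a monochromatic $r$-chain of diameter at least $(D/C)^{\circ\tau}(r)$.*

To compare the two bounds, note that $\mathbb Z^n$ has an $(n+1,\rho,n\rho)$-colouring. Indeed, colour $x$ by an $i\in\{0,\dots,n\}$ such that no coordinate of $x$ lies in $[i\rho,(i+1)\rho)+(n+1)\rho\mathbb Z$. By Theorems A and B, the best diameter bound for this $X$ at an integer scale $r$ therefore lies between
$$(D/C)^{\circ\tau}(r)\qquad\text{and}\qquad(3D)^{\circ\tau}\big((2m+1)(n+1)r\big).$$
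For example, if $D(\rho)=C\max(\rho,\rho^\alpha)$ with $\alpha>1$, it has order exactly $r^{\alpha^\tau}$.

For Assouad–Nagata dimension, consider all 1-Lipschitz maps $f:X\to Y$ such that $f$ has the $m$-dimensional control function $a\max(\rho,R)$ and $Y$ has the $n$-dimensional control function $c\rho$. Let $H(a,c)$ be the infimum of the numbers $h$ such that every such $X$ has a $(K,r,hr)$-colouring for all $r>0$.

**Corollary C (the Nagata constant).** *For $a\ge C$ and $c\ge\max(n,1)$,*
$$c\,(a/C)^{\tau}\ \le\ H(a,c)\ \le\ (2m+1)\,c\,(a+2)^{\tau}.$$
*The upper bound holds for all $a,c\ge1$.*

For fixed $m$, $a$ and $c$, the upper bound is polynomial in $n$, whereas the construction in [BDLM] gives at least $3^{n(n+1)}$.

The method also extends the Hurewicz inequality itself. Below, $\operatorname{trasdim}$ is Radul's ordinal-valued extension of $\operatorname{asdim}$ [R], recalled in Section 5.

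**Corollary D.** *Let $f:X\to Y$ have modulus $\omega$.*

**(a)** *If $\operatorname{asdim}f\le m$, then for every $r>0$,*
$$r\text{-dim}\,X\le m+s\text{-dim}\,Y,\qquad\text{where } s=\omega((2m+1)r).$$

**(b)** *If $\omega$ is affine, then $\text{l-asdim}\,X\le\text{l-asdim}\,Y+\operatorname{asdim}_{AN}f$.*

**(c)** *If $\operatorname{asdim}f$ is finite and $\operatorname{trasdim}Y$ is an ordinal, then $\operatorname{trasdim}X\le\operatorname{trasdim}Y+\operatorname{asdim}f$.*

**(d)** *Let $m_0\ge\dots\ge m_n\ge0$ be integers. Suppose that for every $s>0$ we can write $Y=Y_0\cup\dots\cup Y_n$ so that, for each $i$, the preimages of the $s$-components of $Y_i$ have a common $m_i$-dimensional control function. Then*
$$\operatorname{asdim}X\le\max_i\,(i+m_i).$$

Each of (a), (c) and (d) contains the inequality $\operatorname{asdim}X\le\operatorname{asdim}f+\operatorname{asdim}Y$. Parts (a) and (c) remain informative when $\operatorname{asdim}Y=\infty$. For l-asdim, [BDLM, Remark 4.2] refutes a Hurewicz formula asked for by Dranishnikov, and (b) is a valid replacement. Part (d) is a coarse analogue of Vaĭnšteĭn's refinement of the classical Hurewicz theorem (see [E]). Its case $(m_0,\dots,m_n)=(n,0,\dots,0)$ is a version of Dranishnikov's Partition Theorem [Dr].

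I do not claim that the factors $2m+1$ and $C$ are optimal.

## 2. The upper bound

The following lemma replaces the Kolmogorov–Ostrand trick of [BDLM]. It adds $q$ sets to a coloured space at the cost of $q$ colours and only one change of scale. Concentric neighbourhoods are a standard device in Ostrand-type arguments (see also [Dy]). The last estimate in the proof is the usual finite union argument, as in [BDLM, Lemma 3.5].

**Lemma 1.** *Let $W=A_1\sqcup\dots\sqcup A_q\sqcup B$ be a metric space. Let $m_1,\dots,m_q\ge0$ be integers with $\sum_i(m_i+1)\le k$. Suppose that*

- *$B$ has a $(k-q,r,\Delta)$-colouring;*
- *each $(2m_i+1)r$-component of $A_i$ has an $(m_i+1,\Delta+2r,\Lambda)$-colouring.*

*Then $W$ has a $(k,r,\Lambda+2\Delta+2r)$-colouring.*

*Proof.* Name the $k$ colours as the pairs $(i,\beta)$ with $1\le i\le q$ and $0\le\beta\le m_i$, together with $k-\sum_i(m_i+1)$ spare colours.

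Colour each $(2m_i+1)r$-component of $A_i$ as in the hypothesis, using the colours $(i,0),\dots,(i,m_i)$. Let $\chi$ be the given colouring of $B$, written with the $k-q$ colours other than $(1,m_1),\dots,(q,m_q)$. Modify $\chi$ once, by the following rule:

> If $\chi(x)=(i,\gamma)$ and some point of $A_i$ is at distance at most $(\gamma+1)r$ from $x$, give $x$ the colour $(i,\gamma+1)$. Every other point of $B$ keeps its colour.

An $r$-chain of a spare colour is $\chi$-monochromatic, so it has diameter at most $\Delta$.

Now consider an $r$-chain of colour $(i,\beta)$. Each of its points $x$ is of one of three types:

- **(A)** $x\in A_i$;
- **(N)** $x\in B$, $\chi(x)=(i,\beta-1)$, and some point of $A_i$ is at distance at most $\beta r$ from $x$;
- **(F)** $x\in B$, $\chi(x)=(i,\beta)$, and no point of $A_i$ is at distance at most $(\beta+1)r$ from $x$.

A point of type (F) is at distance greater than $r$ from every point of type (A) or (N). So if the chain has a point of type (F), all its points have that type. It is then $\chi$-monochromatic and has diameter at most $\Delta$. The same bound holds if all its points have type (N).

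In the remaining case, all points have type (A) or (N), and at least one has type (A). To each point $x$ of the chain assign a point $a(x)\in A_i$ with $d(x,a(x))\le m_ir$, taking $a(x)=x$ for type (A). The assigned points form a $(2m_i+1)r$-chain in $A_i$. Hence all points of type (A) lie in a single $(2m_i+1)r$-component of $A_i$.

Every run of consecutive points of type (N) is $\chi$-monochromatic, so it has diameter at most $\Delta$. The points of type (A), taken in order, therefore form a monochromatic $(\Delta+2r)$-chain in that component. This chain has diameter at most $\Lambda$. Every other point of the original chain is within $\Delta+r$ of it. The total diameter is at most $\Lambda+2\Delta+2r$. ∎

**Proposition 2.** *Let $X=A_0\cup\dots\cup A_n$ and $r>0$. Suppose that, for each $i$, the function $D$ is an $m_i$-dimensional control function for every $(2m_i+1)r$-component of $A_i$. Suppose also that $\{0,\dots,n\}=I_1\sqcup\dots\sqcup I_t$, where*
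$$|I_1|+\dots+|I_{j-1}|+\sum_{i\in I_j}(m_i+1)\le k\qquad(1\le j\le t).\tag{1}$$
*Then $X$ has a $(k,r,\Psi^{\circ t}(r)-2r)$-colouring, where $\Psi(\rho)=D(\rho)+2\rho$.*

*Proof.* The hypothesis passes to subsets of the $A_i$, so we may assume that these sets are disjoint. We use induction on $t$.

If $t=1$, give the $A_i$ disjoint palettes of sizes $m_i+1$, and colour each $(2m_i+1)r$-component at scale $r$. A monochromatic $r$-chain lies in one such component. Its diameter is therefore at most $D(r)=\Psi(r)-2r$.

If $t>1$, put $B=\bigcup_{i\notin I_1}A_i$ and $\rho=\Psi^{\circ(t-1)}(r)$. The sets $I_2,\dots,I_t$ satisfy (1) with $k-|I_1|$ in place of $k$. By induction, $B$ has a $(k-|I_1|,r,\rho-2r)$-colouring. Apply Lemma 1 to $B$ and the sets $A_i$ with $i\in I_1$, taking $\Delta=\rho-2r$ and $\Lambda=D(\rho)$. The resulting bound is
$$D(\rho)+2\rho-2r=\Psi^{\circ t}(r)-2r.\qquad∎$$

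**Lemma 3.** *The function $\varphi$ is nondecreasing, and $\tau\le1+(m+1)\ln(n+1)$. If $K=m+n+1$, then moreover:*

- *$\tau\le n+1$, with equality if and only if $n\le m$;*
- *$\tau\ge m\ln\big(1+\frac{n+1}{m}\big)$ if $m\ge1$;*
- *$\tau=\lceil\log_2(n+2)\rceil$ if $m=1$.*

*Proof.* Put $\theta=m/(m+1)$. Then $\varphi(k)=\lceil\theta k\rceil$, so $\varphi(k+1)-\varphi(k)\in\{0,1\}$. Hence $K-\varphi^{\circ t}(K)$ is nondecreasing in $K$, and it suffices to treat $K=m+n+1$. In that case $\tau$ is the least $t$ with $\varphi^{\circ t}(K)\le m$.

We have
$$\theta k\le\varphi(k)\le m+\theta(k-m).$$
The right-hand inequality gives $\varphi^{\circ t}(K)-m\le\theta^t(n+1)$. This is less than $1$ when $t>(m+1)\ln(n+1)$, which proves the logarithmic upper bound. The left-hand inequality gives $\theta^\tau K\le m$. Together with $\ln(1/\theta)\le1/m$, this proves the lower bound.

The map $\varphi$ lowers $k$ by exactly $1$ when $m<k\le2m+1$, and by at least $2$ when $k\ge 2m+2$. This proves the comparison with $n+1$. Finally, for $m=1$ we have $\varphi^{\circ t}(K)=\lceil K/2^t\rceil$. ∎

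**Proof of Theorem A.** Let $A_0,\dots,A_n$ be the preimages of the colour classes of $Y$. A $(2m+1)r$-chain in $A_i$ maps to a monochromatic $\omega((2m+1)r)$-chain. Thus each $(2m+1)r$-component of $A_i$ has image of diameter at most $R$, and so has the control function $D$.

Put $K_j=\varphi^{\circ j}(K)$ and
$$q_j=K_{j-1}-K_j=\lfloor K_{j-1}/(m+1)\rfloor .$$
Since $q_1+\dots+q_\tau=K-K_\tau\ge n+1$, we can partition $\{0,\dots,n\}$ into sets $I_1,\dots,I_\tau$ with $|I_j|\le q_j$. Then
$$|I_1|+\dots+|I_{j-1}|+(m+1)|I_j|\le(K-K_{j-1})+K_{j-1}=K.$$
Apply Proposition 2 with $k=K$ and all $m_i=m$. ∎

## 3. The lower bound

We use the Hex theorem [Ga]: *if the grid $\{0,\dots,N\}^K$, with the sup metric, is coloured with $K$ colours, then some monochromatic 1-chain joins two opposite faces.*

We shall map a $K$-dimensional cube to an $n$-dimensional space so that the fibres look $m$-dimensional on $\tau-1$ successive ranges of scales. For one range, this is a cubical version of the examples of Gromov [Gr] and Balitskiy–Berdnikov [BB]. The new point is Step 3 below. A coordinate that contributes a base dimension at a coarse scale is unavailable at all finer scales, which produces the same recursion $\varphi$ as in the upper bound.

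**Proposition 4.** *Let $D$ be as in Theorem B, put $G=D/C$, and let $u_0\ge1$. Put $M=K+(\tau-1)(K+1)$. There are a finite set $X\subset\mathbb Z^M$ and a 1-Lipschitz map $f:X\to\mathbb Z^n$ with the following properties.*

**(i)** *For every $\rho\ge u_0$, every $E\subset X$ with $\operatorname{diam}f(E)\le\rho$ has an $(m+1,\rho,D(\rho))$-colouring.*

**(ii)** *Every colouring of $X$ with $K$ colours has a monochromatic 1-chain of diameter at least $G^{\circ\tau}(u_0)$.*

*Proof.* Put $J=\tau-1$ and $P=2K+3$, so that $C=(m+1)P^2$. By the minimality of $\tau$,
$$K-\varphi^{\circ J}(K)\le n.\tag{2}$$

**Step 1: the scales.** Put $\ell_0=1$. For $j=1,\dots,J$, let $w_j$ be the largest integer multiple of $\ell_{j-1}$ such that $Pw_j\le D(u_{j-1})$, and put
$$\ell_j=Pw_j,\qquad u_j=\frac{w_j}{m+1}.$$
At each stage $\ell_{j-1}\le P(m+1)u_{j-1}$, so $P\ell_{j-1}\le Cu_{j-1}\le D(u_{j-1})$. Hence $w_j$ is a positive integer, and maximality gives $w_j\ge D(u_{j-1})/(2P)$. It follows that
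$$u_j\ge G(u_{j-1})\ge u_{j-1}.$$
Put $L=\lfloor D(u_J)\rfloor$. Since $L\ge D(u_J)/2$ and $C>8K$, we have
$$L\ge G^{\circ\tau}(u_0),\qquad L>4Ku_J.\tag{3}$$

**Step 2: the zones.** For $1\le j\le J$ and $1\le i\le K+1$, define a subset of $\mathbb R$ and a function on $\mathbb R$ by
$$Z_{j,i}=[(2i-1)w_j,\,2iw_j)+\ell_j\mathbb Z,\qquad 
\psi_{j,i}(v)=\max\{0,\,1-3\operatorname{dist}(v,Z_{j,i})\}.$$
We call $j$ the *level*. These functions have two properties.

**(Z1)** For fixed $j$, the sets $\{\psi_{j,i}>0\}$ are pairwise disjoint.

This holds because distinct zones of level $j$ are at distance at least $w_j\ge1$.

**(Z2)** If $0<\psi_{j,i}(v)<1$, then $\psi_{j',i'}(v)=0$ for all $j'<j$ and all $i'$.

Indeed, $v$ is within $1/3$ of a multiple of $w_j$, and $w_j$ is a multiple of $\ell_{j'}$. Every zone of level $j'$ is at distance at least $w_{j'}\ge1$ from $\ell_{j'}\mathbb Z$.

For $\xi\in[0,L]^K$, let $g_{j,i}(\xi)$ be the $(m+1)$-st largest of the numbers $\psi_{j,i}(\xi_1),\dots,\psi_{j,i}(\xi_K)$, counted with multiplicity. Order statistics are 1-Lipschitz in the sup metric. So these functions define a 3-Lipschitz map
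$$g:[0,L]^K\to[0,1]^{J(K+1)}.$$

**Step 3: at most $n$ coordinates of $g(\xi)$ lie in $(0,1)$.** Fix $\xi$. Call $(j,i)$ *active* if $0<g_{j,i}(\xi)<1$, and let $p_j$ be the number of active pairs of level $j$. For each active pair, mark one index $\kappa\in\{1,\dots,K\}$ with $\psi_{j,i}(\xi_\kappa)=g_{j,i}(\xi)$. By (Z1) and (Z2), different active pairs mark different indices. Thus, for $0\le j\le J$,
$$k_j=K-\sum_{j'>j}p_{j'}$$
is the number of indices not marked at any level above $j$.

For an active pair $(j,i)$, at least $m+1$ indices $\kappa$ satisfy $\psi_{j,i}(\xi_\kappa)>0$. By (Z2), none of them is marked at a level above $j$. By (Z1), these sets of indices are disjoint for different $i$. Hence $(m+1)p_j\le k_j$, and so
$$k_{j-1}=k_j-p_j\ge\varphi(k_j).$$
Since $k_J=K$ and $\varphi$ is nondecreasing, $k_0\ge\varphi^{\circ J}(K)$. By (2), the number of active pairs is $K-k_0\le n$.

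**Step 4: the space and the map.** Taking integer parts coordinatewise, put
$$\pi(\xi)=\big(\lfloor\xi\rfloor,\lfloor Lg(\xi)\rfloor\big),\qquad X=\pi([0,L]^K)\subset\{0,\dots,L\}^M.$$
Every point $(x,y)=\pi(\xi)$ of $X$ has three properties.

**(X1)** At most $n$ coordinates of $y$ lie outside $\{0,L\}$.

This follows from Step 3.

**(X2)** For every $j$ there is an $i$ with $y_{j,i}=0$.

Indeed, one of the $K+1$ disjoint sets $\{\psi_{j,i}>0\}$ contains no coordinate of $\xi$.

**(X3)** If $y_{j,i}<L$, then at most $m$ coordinates of $x$ lie in $Z_{j,i}$.

Indeed, $g_{j,i}(\xi)<1$, so at most $m$ coordinates of $\xi$ lie in $Z_{j,i}$. Taking integer parts does not change membership in $Z_{j,i}$, which is a union of intervals $[a,b)$ with integer endpoints.

To define $f(x,y)$, take the list of all numbers $\min(y_{j,i},L-y_{j,i})$, append $n$ zeros, and record the $n$ largest entries in nonincreasing order. This is a 1-Lipschitz map $X\to\mathbb Z^n$. By (X1), each number $\min(y_{j,i},L-y_{j,i})$ is either zero or a coordinate of $f(x,y)$.

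**Step 5: proof of (i).** If $\rho\ge u_J$, then $\operatorname{diam}X\le L\le D(\rho)$, and one colour suffices. Otherwise choose $j$ with $u_{j-1}\le\rho<u_j$. Let $\operatorname{diam}f(E)\le\rho$. It suffices to colour each $\rho$-component $U$ of $E$ separately.

On $E$, each coordinate of $f$ takes its values in an interval of length $\rho$. By the last sentence of Step 4, each $y$-coordinate therefore takes its values in a union of $2n+2$ intervals of length at most $\rho$. Any two points of $U$ are joined by a $\rho$-chain in $U$. So the closed $\rho/2$-neighbourhoods of these intervals cover the segment between any two values of that coordinate on $U$. Consequently, each $y$-coordinate varies on $U$ by at most
$$(2n+2)\cdot2\rho\le4K\rho<L,\tag{4}$$
where the last inequality follows from (3).

By (X2), there is an $i$ such that $y_{j,i}=0$ at some point of $U$. By (4), $y_{j,i}<L$ throughout $U$. By (X3), every $(x,y)\in U$ has at most $m$ coordinates of $x$ in $Z_{j,i}$.

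Split $Z_{j,i}$ into the $m+1$ disjoint sets
$$S_\beta=(2i-1)w_j+[\beta u_j,(\beta+1)u_j)+\ell_j\mathbb Z,\qquad0\le\beta\le m.$$
Colour $(x,y)\in U$ by a $\beta$ such that no coordinate of $x$ lies in $S_\beta$.

Since $\rho<u_j$, no $x$-coordinate can cross an interval of $S_\beta$ along a $\rho$-chain of colour $\beta$. Along such a chain, each $x$-coordinate therefore varies by at most $\ell_j\le D(u_{j-1})\le D(\rho)$. By (4), each $y$-coordinate varies by at most $4K\rho\le D(\rho)$. This proves (i).

**Step 6: proof of (ii).** Consider the grid of mesh $1/(3L)$ in $[0,L]^K$. If two grid points are at distance at most $1/(3L)$, their images under $\xi\mapsto(\xi,Lg(\xi))$ are at distance at most $1$. The same then holds for their images under $\pi$.

Pull a $K$-colouring of $X$ back to this grid by $\pi$. The Hex theorem gives a monochromatic chain of neighbouring grid points joining two opposite faces. Its image is a monochromatic 1-chain in $X$ of diameter $L$. Now apply (3). ∎

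If the conclusion of (i) holds for all $\rho>0$, then $D(\max(\rho,R))$ is an $m$-dimensional control function for the map: apply that conclusion at scale $\max(\rho,R)$. We use this observation in the next two proofs.

**Proof of Theorem B.** For each integer $r\ge1$, apply Proposition 4 with $u_0=1$ to the function $\rho\mapsto D(r\rho)/r$. Dilate the domain and the target by $r$. We obtain a finite set $X_r\subset\mathbb Z^M$ and a 1-Lipschitz map $f_r:X_r\to\mathbb Z^n$.

Every $K$-colouring of $X_r$ has a monochromatic $r$-chain of diameter at least $(D/C)^{\circ\tau}(r)$. The conclusion of (i) holds for $f_r$ and $D$ when $\rho\ge r$. It also holds when $\rho<r$, because $\rho$-chains in $X_r$ are then constant.

Translate the sets $X_r$ successively, keeping the values of the maps $f_r$. Writing $V_r=X_1\cup\dots\cup X_r$, arrange that for $r\ge2$ the distance $\delta_r=\operatorname{dist}(X_r,V_{r-1})$ satisfies
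$$\delta_r\ge\max\Big\{r,\ \operatorname{diam}X_r,\ \operatorname{diam}V_{r-1},\ \operatorname{diam}\bigcup_{k\le r}f_k(X_k)\Big\}.$$
Let $X=\bigcup_rX_r$, and let $f$ equal $f_r$ on $X_r$. Then $f$ is 1-Lipschitz, and assertion 2 of the theorem holds.

Given $\rho>0$, let $k$ be the largest index with $\delta_k\le\rho$, or let $k=1$ if there is none. The sets $V_k,X_{k+1},X_{k+2},\dots$ are pairwise more than $\rho$ apart, so they can be treated separately. If $k\ge2$, then $\operatorname{diam}V_k\le3\delta_k\le D(\rho)$, so one colour suffices on $V_k$. Every other set in the list is one of the $X_r$. Thus the conclusion of (i) holds for $f$ and all $\rho>0$, which proves assertion 1. ∎

## 4. Proof of Corollary C

For the upper bound, apply Theorem A with $R=(2m+1)cr$ and $D(\rho)=a\max(\rho,R)$. Then $\Psi(\rho)\le(a+2)\max(\rho,R)$, so $\Psi^{\circ\tau}(r)\le(a+2)^\tau R$.

For the lower bound, take $X$ and $f$ from Proposition 4, with $D(\rho)=a\rho$ and $u_0=c$. Let $Y$ be the set $X$ with the metric
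$$d'(z,z')=\max\big\{\|f(z)-f(z')\|_\infty,\ \min(d(z,z'),c)\big\}.$$
The identity map $X\to Y$ is 1-Lipschitz.

We check that $c\rho$ is an $n$-dimensional control function for $Y$. For $\rho<1$, all $\rho$-chains in $Y$ are constant. For $\rho\ge1$, pull back the $(n+1,\rho,n\rho)$-colouring of $\mathbb Z^n$ by $f$. Monochromatic $\rho$-chains in $Y$ then have diameter at most $\max(n\rho,c)\le c\rho$.

Next let $E$ have $d'$-diameter at most $\rho$. If $\rho<c$, then $E$ also has $d$-diameter at most $\rho$. If $\rho\ge c$, then (i) applies, because $\operatorname{diam}f(E)\le\rho$. In both cases $(E,d)$ has an $(m+1,\rho,a\rho)$-colouring. So $a\max(\rho,R)$ is an $m$-dimensional control function for the identity map.

Property (ii), at scale $r=1$, now gives $H(a,c)\ge c(a/C)^\tau$. ∎

## 5. Proof of Corollary D

**(a)** Suppose that $s\text{-dim}\,Y=n<\infty$, and choose an $(n+1,s,R)$-colouring of $Y$. Apply Theorem A with $K=m+n+1$ and $D=D_f(\cdot,R)$.

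**(b)** Let $m=\operatorname{asdim}_{AN}f$ and $n=\text{l-asdim}\,Y$ be finite. We may take $\omega(u)=b(u+1)$ and $D_f(\rho,R)=a(\rho+R+1)$ with $a,b>0$. For some $c$ and an unbounded set of $s$, the space $Y$ has an $(n+1,s,cs)$-colouring.

For each sufficiently large such $s$, define $r\ge1$ by $\omega((2m+1)r)=s$. These values of $r$ are unbounded, and $R=cs=O(r)$. Theorem A gives an $(m+n+1,r,O(r))$-colouring of $X$, with an implied constant independent of $s$.

**(c)** We first recall the definition from [R]. For a finite set $\sigma$ of positive integers, call a space $W$ *$\sigma$-coverable* if $W=\bigcup_{i\in\sigma}W_i$, where the $i$-components of $W_i$ are uniformly bounded. Define families $\mathcal P_\beta(W)$ by transfinite recursion:

- $\mathcal P_0(W)$ consists of those $\sigma$ for which $W$ is not $\sigma$-coverable;
- $\sigma\in\mathcal P_{\beta+1}(W)$ if and only if $\sigma\cup\{i\}\in\mathcal P_\beta(W)$ for some $i\notin\sigma$;
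- at a limit ordinal, take the intersection of the preceding families.

Then $\operatorname{trasdim}W\le\alpha$ means $\varnothing\notin\mathcal P_{\alpha+1}(W)$. The argument below does not depend on whether separation at scale $i$ is defined by a strict or a weak inequality.

Let $m=\operatorname{asdim}f$. Write $\sigma\prec\eta$ if $f^{-1}(B)$ is $\sigma$-coverable whenever $B\subset Y$ is $\eta$-coverable. We need two facts.

**(T1)** If $k\ge0$ and $|\sigma|=m+k+1$, then $\sigma\prec\eta$ for every set $\eta$ of $k+1$ sufficiently large integers.

This is (a), applied to the map $f^{-1}(B)\to B$ with $r=\max\sigma$.

**(T2)** If $\sigma\prec\eta$, $\sigma'\prec\eta'$ and $\sigma\cap\sigma'=\varnothing$, then $\sigma\cup\sigma'\prec\eta\cup\eta'$.

This holds because an $(\eta\cup\eta')$-coverable set is the union of an $\eta$-coverable set and an $\eta'$-coverable set.

We claim that, for every ordinal $\beta$,
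$$\sigma\prec\eta\ \text{ and }\ \sigma\in\mathcal P_{(m+1)\cdot\beta}(X)\quad\Longrightarrow\quad\eta\in\mathcal P_\beta(Y).\tag{5}$$
Here $(m+1)\cdot\beta$ is the ordinal product, so $(m+1)\cdot(\beta+1)=(m+1)\cdot\beta+m+1$.

We use induction on $\beta$. The case $\beta=0$ and the limit step follow from the definitions. For the step from $\beta$ to $\beta+1$, there is a set $\sigma'$ of size $m+1$, disjoint from $\sigma$, with $\sigma\cup\sigma'\in\mathcal P_{(m+1)\cdot\beta}(X)$. By (T1), choose $i\notin\eta$ with $\sigma'\prec\{i\}$. By (T2) and the induction hypothesis, $\eta\cup\{i\}\in\mathcal P_\beta(Y)$. Hence $\eta\in\mathcal P_{\beta+1}(Y)$, which proves (5).

Write $\operatorname{trasdim}Y=\lambda+k$, where $\lambda$ is zero or a limit ordinal and $k$ is finite. Then $(m+1)\cdot\lambda=\lambda$. Suppose that $\varnothing\in\mathcal P_{\lambda+k+m+1}(X)$. Then some $\sigma$ of size $k+m+1$ lies in $\mathcal P_\lambda(X)$. By (T1) and (5), some $\eta$ of size $k+1$ lies in $\mathcal P_\lambda(Y)$. This gives $\varnothing\in\mathcal P_{\lambda+k+1}(Y)$, a contradiction. Hence $\operatorname{trasdim}X\le\lambda+k+m$.

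**(d)** Given $r>0$, take the decomposition of $Y$ for $s=\omega((2m_0+1)r)$, and put $A_i=f^{-1}(Y_i)$. Each $(2m_i+1)r$-component of $A_i$ lies in the preimage of one $s$-component of $Y_i$. Let $D$ be the maximum of the $n+1$ control functions in the hypothesis.

With $I_j=\{j-1\}$ for $1\le j\le n+1$, condition (1) says that $i+m_i+1\le k$ for every $i$. Proposition 2 therefore gives $r\text{-dim}\,X\le\max_i(i+m_i)$ for every $r$. ∎
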